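\documentclass[a4paper,reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\DD}{\mathbb{D}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

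\title[A short proof of superconvergence in gaps]{A short proof of enclosure and superconvergence for eigenvalues in gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An eigenvalue $\lambda$ in a gap of the essential spectrum of a self-adjoint operator $A$ can be computed, free of spectral pollution, by applying the Galerkin method to $A+iP_n$, where $P_n$ is the orthogonal projection onto a trial space. Hinchcliffe and Strauss proved that the resulting eigenvalues approach $\lambda+i$ at a quadratic rate. We give a short proof of their theorem, including the multiplicities, the eigenspace estimates and the uniformity of the constants in $n$. It consists of two comparisons of spectral projections in operator norm and one Rayleigh quotient. Their enclosure for the spectrum of $A+iB$ is obtained from a Neumann series, together with the best possible resolvent bound.

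\vspace{4pt}\noindent\emph{Keywords:} Superconvergence, spectral gap, spectral enclosure, dissipative perturbation, Galerkin method, spectral pollution.

\vspace{4pt}\noindent\emph{2020 Mathematics Subject Classification:} 47A10, 47A55, 47A58, 47A75.
\end{abstract}

\maketitle

\section{Introduction}

Inside a gap of the essential spectrum, the Galerkin eigenvalues of a self-adjoint operator may accumulate at points of the resolvent set. One remedy is to add a dissipative term which lifts the genuine eigenvalues into the upper half-plane, where such pollution does not occur. This was developed for differential operators in \cite{mar,ms} and for abstract operators in \cite{str}. Hinchcliffe and Strauss \cite{hs} took the dissipative term to be $iP_n$, with $P_n$ the orthogonal projection onto a trial space $\cL_n$, and discretised $A+iP_n$ on a second trial space $\cL_k$. Their superconvergence theorem says that an isolated eigenvalue $\lambda$ of multiplicity $\kappa$ gives rise to exactly $\kappa$ Galerkin eigenvalues $\mu$ near $\lambda+i$, and that
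\begin{equation}\label{goal}
|\mu-\lambda-i|\le c\,(\varepsilon_n+\eta_k)^2
\end{equation}
for $n\ge N$ and all sufficiently large $k$, with $c$ independent of $n$ and $k$. Here $\varepsilon_n$ and $\eta_k$ measure how well $\cL_n$ and $\cL_k$ approximate the eigenvectors of $A$, in the Hilbert space norm and the form norm respectively.

The proof in \cite{hs} is long. It rests on a new enclosure for the spectrum of $A+iB$, a homotopy of projections, a stability lemma proved by contradiction along a double sequence, and the multiplicity theory of \cite{str}. Stepanenko \cite{ste} later found a much simpler route to the qualitative convergence of $\sigma(A+iP_n)$, based on limiting essential spectra, but his abstract results carry no rates. The recent paper \cite{cm} concerns the detection of spectrum under domain truncation. We know of no other proof of \eqref{goal}. The purpose of this note is to give one which uses only the spectral theorem and the basic properties of Riesz projections \cite[Section III.6]{kato}. No result of \cite{hs} or \cite{str} is assumed.

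Section 2 records two elementary lemmata. In Section 3 we prove the enclosure, \cite[Theorems 3.3 \& 3.6]{hs}, by regrouping the terms of $A+iB-z$ so that a Neumann series applies. For matrices, enclosures by hyperbolic regions go back to Wielandt \cite{wie}, and our regrouping is an operator version of his idea of separating two spectra by a circle. For gaps under more general perturbations, see \cite{ct}.

In Section 4 we compare $A+iP$ with a block diagonal operator whose Riesz projection is exactly the eigenprojection of $A$. The decomposition appears in \cite[Proposition 4.2]{hs}, where it serves to bound the resolvent. Subtracting the two Riesz projections gives the multiplicity and the eigenspace estimate at once, so the homotopy and the analysis of its endpoint are not needed. The classical Rayleigh quotient identity (see, for example, \cite{bo}) then squares the error, and takes the place of the Gershgorin arguments in \cite{hs}. This yields \cite[Theorems 4.5 \& 4.6]{hs}.

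Section 5 treats the Galerkin method, and contains the principal simplification. The Galerkin resolvents need not converge in norm, but the \emph{difference} between the perturbed and unperturbed Galerkin resolvents does. The unperturbed one is holomorphic in the upper half-plane, so the Riesz projections converge in norm as well. This single observation, Lemma \ref{stable}, replaces both the stability lemma and the appeal to \cite{str}. Its tools are standard: a factorisation of Birman--Schwinger type, and the uniformity of strong convergence on compact sets, as in \cite{ans}. The contour integral estimate which follows is the usual one; see \cite{chat,hs}. We arrive at Theorems \ref{galspace} and \ref{main}, which are \cite[Theorems 5.2 \& 5.3]{hs}.

Our notation is mostly that of \cite{hs}. Except in Section 3, $A$ is a self-adjoint operator in a Hilbert space $\cH$ which is bounded below, with quadratic form $\fa$ and spectral measure $E(\cdot)$. The range of $E(\Delta)$ is $\cL(\Delta)$. The space $\cH_\fa$ is $\Dom(\fa)$ with the norm $\|u\|_\fa=\|(A-m+1)^{1/2}u\|$, where $m=\min\sigma(A)$. Adding a real constant to $A$ translates all the spectra below and changes neither this norm nor any spectral subspace. We therefore assume that $m=1$, so that
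\[
\|u\|^2\le\|u\|_\fa^2=\fa(u,u).
\]
For closed subspaces we put
\[
\delta(\cM,\cN)=\sup_{u\in\cM,\ \|u\|\le1}\dist(u,\cN),\qquad
\hat\delta(\cM,\cN)=\max\{\delta(\cM,\cN),\delta(\cN,\cM)\},
\]
and $\delta_\fa$, $\hat\delta_\fa$ are the same quantities in $\cH_\fa$.

\section{Auxiliary results}

\begin{lemma}\label{gaps}
The following hold in any Hilbert space.
\begin{enumerate}
\item $\delta(\cM,\cL)\le\delta(\cM,\cN)+\delta(\cN,\cL)$ for closed subspaces $\cM,\cN,\cL$.
\item If $\dim\cM=\dim\cN<\infty$, then $\delta(\cM,\cN)=\delta(\cN,\cM)$.
\item If $\Pi$ and $\Pi'$ are bounded projections, $\|\Pi-\Pi'\|<1$, and one of them has finite rank, then their ranks are equal.
\end{enumerate}
\end{lemma}
\begin{proof}
With $X,Y,Z$ the orthogonal projections onto $\cM,\cN,\cL$, assertion (1) reads $\|(I-Z)X\|\le\|(I-Y)X\|+\|(I-Z)Y\|$, and follows on writing $X=(I-Y)X+YX$. In (2), both sides equal $\sqrt{1-t^2}$, where $t$ is the least singular value of the square matrix of inner products between orthonormal bases of $\cM$ and $\cN$. In (3), each projection is injective on the range of the other.
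\end{proof}

The next lemma turns a resolvent bound in $\cH$ into a bound from $\cH$ to $\cH_\fa$. It applies to $u=(A+iP-z)^{-1}f$, and equally to the Galerkin approximation of this vector.

\begin{lemma}\label{formbound}
Let $P$ be an orthogonal projection. If $u\in\Dom(\fa)$ satisfies
\[
\fa(u,u)+i\|Pu\|^2-z\|u\|^2=\langle f,u\rangle\quad\text{and}\quad\|u\|\le M\|f\|,
\]
then $\|u\|_\fa^2\le(M+|z|M^2)\|f\|^2$.
\end{lemma}
\begin{proof}
Take real parts.
\end{proof}

\section{An enclosure for $\sigma(A+iB)$}

In this section $A$ is any self-adjoint operator, and $B$ is a bounded self-adjoint operator with $b^-\le B\le b^+$.

\begin{definition}\label{region}
Let $a<b$ be real, and put $p=(b-a)/2$ and $s=(b^+-b^-)/2$. Writing
\[
z=\frac{a+b}{2}+i\,\frac{b^-+b^+}{2}+x+iy\qquad(x,y\in\mathbb{R}),
\]
we set $\varphi(z)=\sqrt{p^2+y^2}-\sqrt{s^2+x^2}$ and
\[
\cU_{a,b}=\{z:|y|\le s,\ \varphi(z)>0\},\qquad\Gamma_{a,b}=\{z:|y|\le s,\ \varphi(z)=0\}.
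\]
\end{definition}

Solving $p^2+y^2=s^2+x^2$ for $y$ when $p\le s$, and for $x$ when $p>s$, shows that these are the sets $\cU_{a,b}^{b^-,b^+}$ and $\Gamma_{a,b}^{b^-,b^+}$ of \cite[Definition 2.1]{hs}.

\begin{theorem}\label{encl}
If $(a,b)\subset\rho(A)$ and $\varphi(z)>0$, then
\[
z\in\rho(A+iB)\quad\text{and}\quad\|(A+iB-z)^{-1}\|\le1/\varphi(z).
\]
\end{theorem}
\begin{proof}
After subtracting constants from $A$ and $B$, we have $(-p,p)\subset\rho(A)$, $\|B\|\le s$ and $z=x+iy$. Write
\[
A+iB-z=(A-iy)-(x-iB).
\]
By the spectral theorem, $\|(A-iy)^{-1}\|\le(p^2+y^2)^{-1/2}$ and $\|x-iB\|\le(s^2+x^2)^{1/2}$. The Neumann series gives both assertions.
\end{proof}

Only Theorem \ref{encl} is used in later sections, but let us deduce the statements made in \cite{hs}. With $W(\cdot)$ the numerical range and $[b^-,b^+]=\overline{W(B)}$, put
\[
\cX(A,B)=\Big(\overline{W(A)}+i\,\overline{W(B)}\Big)\setminus\bigcup_{(a,b)\subset\rho(A)}\cU_{a,b}.
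\]

\begin{corollary}\label{hsencl}
We have $\sigma(A+iB)\subset\cX(A,B)$. If $A$ is bounded, then also $\sigma(A+iB)\subset\{i\overline w:w\in\cX(B,A)\}$. If $(a,b)\subset\rho(A)$, then
\begin{equation}\label{quartic}
\|(A+iB-z)^{-1}\|\le\frac{(b-a)(p^2+s^2)}{\dist(z,\Gamma_{a,b})^4}\qquad\forall z\in\cU_{a,b}.
\end{equation}
\end{corollary}
\begin{proof}
Outside $\overline{W(A)}+i\,\overline{W(B)}$, both $A+iB-z$ and its adjoint are bounded below. With Theorem \ref{encl}, this proves the first inclusion. The second follows from the first, since $i(A+iB)^*=B+iA$.

Let $z\in\cU_{a,b}$, $d=\dist(z,\Gamma_{a,b})$ and $q=p^2+y^2-s^2-x^2$. Then $0<q\le p^2$ and $|x|<p$. If $p\ge s$, put $x_0=\sqrt{p^2+y^2-s^2}$. The points with coordinates $(\pm x_0,y)$ lie on $\Gamma_{a,b}$, so $q=x_0^2-x^2\ge(x_0-|x|)^2\ge d^2$. If $p<s$, the points $(x,\pm y_0)$ with $y_0=\sqrt{s^2+x^2-p^2}$ give $q=y^2-y_0^2\ge d^2$ in the same way. Hence $d^4\le p^2q$ and
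\[
\frac1{\varphi(z)}\le\frac{2\sqrt{p^2+s^2}}{q}\le\frac{2p^2\sqrt{p^2+s^2}}{d^4}\le\frac{2p(p^2+s^2)}{d^4}.\qedhere
\]
\end{proof}

The two inclusions give \cite[Theorem 3.6]{hs}. The constant $K_{a,b}$ of \cite[Definition 3.2]{hs} is at least $(b-a)(p^2+4\|B\|^2)$, and $s\le\|B\|$, so \eqref{quartic} gives \cite[Theorem 3.3]{hs}.

\begin{remark}
Theorem \ref{encl} is sharp at every point of $\cU_{a,b}$. Use the centred coordinates of its proof. Since $|xy|\le ps$, there are traceless Hermitian $2\times2$ matrices with $A^2=p^2I$, $B^2=s^2I$ and $\tr(AB)=2xy$. Then $X=A-iy$ and $Y=x-iB$ are unitary matrices multiplied by $\alpha=\sqrt{p^2+y^2}$ and $\beta=\sqrt{s^2+x^2}$. The matrix $Y^*X$ has trace $0$ and determinant $-\alpha^2\beta^2$, so it has a unit eigenvector $u$ with eigenvalue $\alpha\beta$. Therefore $\|(X-Y)u\|^2=(\alpha-\beta)^2=\varphi(z)^2$.
\end{remark}

\section{Perturbation of an isolated eigenvalue}

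From now on $\Delta=[a,b]$, where $a,b\in\rho(A)$ and $\sigma(A)\cap\Delta$ consists of eigenvalues $\lambda_1,\dots,\lambda_d$ of finite multiplicity. We fix one of them, $\lambda$, with multiplicity $\kappa$, and abbreviate
\[
E=E(\Delta),\qquad E^\perp=I-E,\qquad F=E(\{\lambda\}).
\]
Let $\varphi$ be as in Definition \ref{region} with $b^-=0$ and $b^+=1$, and note that $\varphi(\lambda+i)>0$. We fix a closed disc $\DD$, with centre $\lambda+i$, radius $r<1/2$ and boundary $\cC$, such that
\begin{equation}\label{disc}
\varphi>0\text{ on }\DD\quad\text{and}\quad\DD\cap\{\lambda_1+i,\dots,\lambda_d+i\}=\{\lambda+i\}.
\end{equation}
Every radius allowed in \cite[Section 4]{hs} has these properties. Indeed, if $\DD$ misses $\Gamma_{a,b}$, then $\varphi>0$ on the lower half of $\DD$ by connectedness, and on the upper half because $\varphi$ increases with $\Im z$ there.

For an orthogonal projection $P$, of any rank, we write
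\[
T=A+iP,\qquad R(z)=(T-z)^{-1},\qquad\varepsilon=\|(I-P)E\|.
\]
If $\cC\subset\rho(T)$, then $\Pi=-\frac1{2\pi i}\int_\cC R(z)\,dz$ is the Riesz projection for $\sigma(T)\cap\DD$, and we denote its range by $\cM$. By the resolvent equation, $R(z)$ is continuous in $z$ as an operator from $\cH$ to $\cH_\fa$, so the integral may be estimated in either norm.

\begin{theorem}\label{space}
There are constants $\varepsilon_0,M,c_0>0$, independent of $P$, with the following property. If $\varepsilon\le\varepsilon_0$, then $\cC\subset\rho(T)$, $\|R(z)\|\le M$ on $\cC$, $\dim\cM=\kappa$ and
\[
\hat\delta_\fa\big(\cM,\cL(\{\lambda\})\big)\le c_0\varepsilon.
\]
\end{theorem}
\begin{proof}
The operator $\tilde T=A+i(E+E^\perp PE^\perp)$ is reduced by $\cL(\Delta)$. On $\cL(\Delta)$ it is the normal operator $A+i$. On $\cL(\Delta)^\perp$ it has the form $A'+iB'$ with $(a,b)\subset\rho(A')$ and $0\le B'\le1$. By Theorem \ref{encl}, this second part has no spectrum in $\DD$, and its resolvent is bounded there by $1/\min_\DD\varphi$. Thus $\tilde R(z)=(\tilde T-z)^{-1}$ is bounded on $\cC$ by a constant $M_0$ independent of $P$, and the Riesz projection of $\tilde T$ for $\DD$ is $F$.

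With $Q=I-P$ we have
\[
\tilde T-T=i(Q-E^\perp QE^\perp)=i(QE+EQE^\perp),
\]
so $\|\tilde T-T\|\le2\varepsilon$. If $\varepsilon\le1/(4M_0)$, it follows that $\cC\subset\rho(T)$ and $\|R(z)\|\le M:=2M_0$ on $\cC$. Integrate the identity $R-\tilde R=R(\tilde T-T)\tilde R$ over $\cC$, and apply Lemma \ref{formbound} to the factor $R$. This gives, with $c_0$ independent of $P$,
\[
\|(\Pi-F)f\|_\fa\le c_0\varepsilon\|f\|\qquad\forall f\in\cH.
\]
Taking $f\in\cM$, and then $f\in\cL(\{\lambda\})$, proves the gap estimate. If also $c_0\varepsilon<1$, then $\dim\cM=\kappa$ by Lemma \ref{gaps}(3).
\end{proof}

The following lemma will provide the eigenvalue estimates, both here and in Section 5.

\begin{lemma}\label{rayleigh}
Let $\cN\subset\Dom(\fa)$ be a finite-dimensional subspace, let $v\in\cN$ with $\|v\|=1$, and suppose that $\mu=\fa(v,v)+i\|Pv\|^2$ lies in $\DD$. Then
\[
|\mu-\lambda-i|\le(\lambda+1)^2\Big(\varepsilon+\delta_\fa\big(\cN,\cL(\{\lambda\})\big)\Big)^2.
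\]
\end{lemma}
\begin{proof}
Put $e=v-Fv$. Since $\fa(Fv,w)=\lambda\langle Fv,w\rangle$ for all $w\in\Dom(\fa)$,
\[
\mu-\lambda-i=\fa(e,e)-\lambda\|e\|^2-i\|(I-P)v\|^2.
\]
As $\lambda\ge1$, the real part has modulus at most $\lambda\|e\|_\fa^2$. Also $\|(I-P)v\|\le\varepsilon+\|e\|_\fa$. Hence $|\mu-\lambda-i|\le(\lambda+1)(\varepsilon+\|e\|_\fa)^2$. Finally, $F$ is an orthogonal projection in $\cH_\fa$ too, so $\|e\|_\fa\le\delta_\fa(\cN,\cL(\{\lambda\}))\|v\|_\fa$, where $\|v\|_\fa^2=\Re\mu\le\lambda+1$.
\end{proof}

\begin{theorem}\label{value}
If $\varepsilon\le\varepsilon_0$, then $\sigma(T)\cap\DD$ consists of $\kappa$ eigenvalues, counted with algebraic multiplicity, and each of them satisfies
\[
|\mu-\lambda-i|\le(\lambda+1)^2(1+c_0)^2\varepsilon^2.
\]
\end{theorem}
\begin{proof}
The set $\sigma(T)\cap\DD$ is the spectrum of $T$ on the $\kappa$-dimensional space $\cM$. Apply Lemma \ref{rayleigh} to a unit eigenvector, with $\cN=\cM$, and use Theorem \ref{space}.
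\end{proof}

If $P_n\to I$ strongly, then $\|(I-P_n)E\|\to0$ because $E$ has finite rank. Theorems \ref{space} and \ref{value} therefore contain \cite[Theorems 4.5 \& 4.6]{hs}.

\section{Convergence of the perturbation method}

Let $(\cL_k)$ be finite-dimensional subspaces of $\Dom(\fa)$, not necessarily nested. Let $P_k$ and $\hat P_k$ be the orthogonal projections onto $\cL_k$ in $\cH$ and in $\cH_\fa$, and put $G_k=I-\hat P_k$. As in \cite{hs}, the only hypothesis is that
\begin{equation}\label{dense}
\|G_ku\|_\fa\to0\qquad\forall u\in\Dom(\fa).
\end{equation}
The two approximation errors are
\[
\varepsilon_n=\delta(\cL(\Delta),\cL_n)=\|(I-P_n)E\|\quad\text{and}\quad\eta_k=\delta_\fa(\cL(\Delta),\cL_k);
\]
the latter is called $\epsilon_k$ in \cite{hs}. Both tend to zero. Let $A_k$ be the self-adjoint operator in $\cL_k$ defined by the form $\fa$. For an orthogonal projection $P$, the Galerkin approximations of $T=A+iP$ and of its resolvent are
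\[
T_k=A_k+iP_kP:\cL_k\to\cL_k\quad\text{and}\quad R_k(z)=(T_k-z)^{-1}P_k:\cH\to\cH.
\]
When $P=P_n$, we write $\cM_n$ and $\cM_{n,k}$ for the spectral subspaces of $T$ and $T_k$ which belong to $\DD$.

Fix any $N$ such that $\cC\subset\rho(A+iP_n)$ and $\dim\cM_n=\kappa$ for all $n\ge N$. Theorem \ref{space} shows that there is one. After enlarging $M$ and $c_0$ to allow for the finitely many $n\ge N$ with $\varepsilon_n>\varepsilon_0$, we have
\begin{equation}\label{uniform}
\max_{z\in\cC}\|(A+iP_n-z)^{-1}\|\le M,\qquad\hat\delta_\fa\big(\cM_n,\cL(\{\lambda\})\big)\le c_0\varepsilon_n\qquad\forall n\ge N.
\end{equation}

\begin{lemma}\label{ritz}
For any orthogonal projection $P$ and any $z\in\rho(T)\cap\rho(T_k)$,
\[
R(z)-R_k(z)=\big(I-R_k(z)(iP-z)\big)G_kR(z).
\]
\end{lemma}
\begin{proof}
Let $u=R(z)f$. The definition of $\hat P_k$ gives $A_k\hat P_ku=P_kAu$, so
\[
(T_k-z)\hat P_ku=P_kf-P_k(iP-z)G_ku.
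\]
Apply $(T_k-z)^{-1}$ and substitute $\hat P_ku=u-G_ku$.
\end{proof}

\begin{lemma}\label{stable}
Let $P=P_n$ with $n\ge N$. For all sufficiently large $k$ we have $\cC\subset\rho(T_k)$, $\|R_k(z)\|\le M+5$ on $\cC$, and $\dim\cM_{n,k}=\kappa$.
\end{lemma}
\begin{proof}
Let $S(z)=(A-z)^{-1}$ and $S_k(z)=(A_k-z)^{-1}P_k$. These are holomorphic off the real line, and have norm at most $2$ on $\cC':=\{z:z\in\cC\text{ or }\overline z\in\cC\}$. Lemma \ref{ritz}, for the zero projection, gives
\begin{equation}\label{tau}
\|(S(z)-S_k(z))P\|\le(1+2|z|)\,\|G_kS(z)P\|\qquad\forall z\in\cC'.
\end{equation}
Since $P$ has finite rank, the set $\{S(z)Pf:z\in\cC',\ \|f\|\le1\}$ is compact in $\cH_\fa$. The $G_k$ are contractions in $\cH_\fa$, so the convergence \eqref{dense} is uniform on this set. Using also $S_k(z)^*=S_k(\overline z)$, we obtain
\begin{equation}\label{twosided}
S_kP\to SP\quad\text{and}\quad PS_k\to PS.
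\end{equation}
Here and in the rest of the proof, convergence is in the operator norm of $\cH$ and is uniform on $\cC$.

By the resolvent identity, $K=I+iSP$ has the inverse $I-iRP$, whose norm is at most $1+M$. Hence $K_k=I+iS_kP$ is invertible on $\cC$ for large $k$, and $K_k^{-1}\to K^{-1}$. The operator $K_k$ maps $\cL_k$ into itself, and there $T_k-z=(A_k-z)K_k$. It follows that $\cC\subset\rho(T_k)$ and $R_k=K_k^{-1}S_k$; similarly $R=K^{-1}S$. Now \eqref{twosided} yields
\begin{equation}\label{key}
R_k-S_k=-iK_k^{-1}(S_kP)(PS_k)\ \longrightarrow\ -iK^{-1}(SP)(PS)=R-S.
\end{equation}
In particular, $\|R_k\|\le\|R\|+\|S\|+\|S_k\|+1\le M+5$ for large $k$. The integrals of $S_k$ and $S$ over $\cC$ vanish, so \eqref{key} also shows that
\[
\Pi_k:=-\frac1{2\pi i}\int_\cC R_k(z)\,dz\ \longrightarrow\ \Pi.
\]
As $\Pi_k$ is a projection with range $\cM_{n,k}$, Lemma \ref{gaps}(3) completes the proof.
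\end{proof}

\begin{theorem}\label{galspace}
There are constants $c_1,c_2>0$ such that, for every $n\ge N$ and all sufficiently large $k$,
\begin{align}
\hat\delta_\fa(\cM_n,\cM_{n,k})&\le c_1\,\delta_\fa(\cM_n,\cL_k),\label{first}\\
\hat\delta_\fa\big(\cM_{n,k},\cL(\{\lambda\})\big)&\le c_2\,(\varepsilon_n+\eta_k).\label{second}
\end{align}
\end{theorem}
\begin{proof}
Let $P=P_n$ and let $k$ be as in Lemma \ref{stable}. By Lemma \ref{formbound}, the operators $R(z)$ and $R_k(z)$, $z\in\cC$, map $\cH$ to $\cH_\fa$ with a bound $L$ which is independent of $n$, $k$ and $z$. If $u\in\cM_n$, then $R(z)u\in\cM_n$, so Lemma \ref{ritz} gives
\begin{align*}
\|(R(z)-R_k(z))u\|_\fa&\le\big(1+L(1+|z|)\big)\|G_kR(z)u\|_\fa\\
&\le\big(1+L(1+|z|)\big)L\,\delta_\fa(\cM_n,\cL_k)\,\|u\|_\fa.
\end{align*}
Integration over $\cC$ gives $\|u-\Pi_ku\|_\fa\le c_1\delta_\fa(\cM_n,\cL_k)\|u\|_\fa$, with $c_1$ independent of $n$ and $k$. Both $\cM_n$ and $\cM_{n,k}$ have dimension $\kappa$, so \eqref{first} follows from Lemma \ref{gaps}(2). By Lemma \ref{gaps}(1) and \eqref{uniform}, we have $\delta_\fa(\cM_n,\cL_k)\le c_0\varepsilon_n+\eta_k$, and then
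\[
\hat\delta_\fa\big(\cM_{n,k},\cL(\{\lambda\})\big)\le c_1(c_0\varepsilon_n+\eta_k)+c_0\varepsilon_n.\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
For every $n\ge N$ and all sufficiently large $k$, the operator $A_k+iP_kP_n$ has exactly $\kappa$ eigenvalues in $\DD$, counted with algebraic multiplicity. Each of them satisfies
\[
|\mu-\lambda-i|\le(\lambda+1)^2(1+c_2)^2(\varepsilon_n+\eta_k)^2.
\]
\end{theorem}
\begin{proof}
The count is in Lemma \ref{stable}. If $v\in\cM_{n,k}$ is a unit eigenvector for $\mu$, then $\mu=\fa(v,v)+i\|P_nv\|^2$. Apply Lemma \ref{rayleigh} with $\cN=\cM_{n,k}$, and use \eqref{second}.
\end{proof}

\begin{example}
The exponent $2$ cannot be raised. Let $A=\operatorname{diag}(1,2)$ in $\mathbb{C}^2$, let $\Delta=[1/2,3/2]$, and let $P$ project onto $(\cos\theta,\sin\theta)$. Then $\varepsilon=|\sin\theta|$, and the eigenvalues of $A+iP$ solve $(\mu-1-i)(\mu-2)=i\varepsilon^2$. The one near $1+i$ satisfies $|\mu-1-i|\sim\varepsilon^2/\sqrt2$ as $\theta\to0$.
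\end{example}

\section{Concluding remarks}

The convergence rates proved here are those of \cite{hs}. Besides being shorter, the argument gives two further pieces of information. First, the resolvent bound in Theorem \ref{encl} is optimal throughout $\cU_{a,b}$. Second, it shows how large $k$ must be, which a proof by contradiction does not. By \eqref{tau}, every error in the proof of Lemma \ref{stable} is bounded by a constant, independent of $n$ and $k$, times
\[
\tau_{n,k}=\max_{z\in\cC'}\|(I-\hat P_k)(A-z)^{-1}P_n\|,
\]
as soon as this number is small. Theorems \ref{galspace} and \ref{main} therefore hold whenever $n\ge N$ and $\tau_{n,k}$ is below a fixed threshold. It would be useful to know, for particular finite element spaces, how much finer than $\cL_n$ this requires $\cL_k$ to be.

\end{document}
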